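\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.7in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\title[The optimal uniform condition number]{The optimal uniform condition number of approximate Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every $n\ne3$ there is an $n\times n$ matrix with entries $\pm1$ and condition number less than $2$. The least condition number in order three equals $2$, so this is the optimal uniform bound in the theorem of Dong and Rudelson, as Alexeev, Jasper and Mixon conjectured. The construction is deterministic and does not assume the Hadamard conjecture. It also gives the sharp uniform constant for the smallest singular value.
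\end{abstract}
\maketitle

\section{Introduction}
We find the best dimension-free bound for the least condition number of a square sign matrix, that is, a matrix with entries $\pm1$. Write
\[
 \kappa(A)=\frac{\sigma_{\max}(A)}{\sigma_{\min}(A)},\qquad
 \kappa(n)=\min_{A\in\{-1,1\}^{n\times n}}\kappa(A),
\]
where $\sigma_{\max}$ and $\sigma_{\min}$ are the extreme singular values. One has $\kappa(n)=1$ exactly when there is a Hadamard matrix of order $n$, which requires $n\le2$ or $4\mid n$. Well-conditioned sign matrices, called approximate Hadamard matrices, serve as a substitute in the other orders.

Dong and Rudelson \cite{DR}, in their study of Riesz bases in random frames, proved that there are absolute constants $c,C>0$ such that for every $n$ some sign matrix $A$ of order $n$ satisfies
\begin{equation}\label{intro:DR}
 c\sqrt n\,\norm{z}\le\norm{Az}\le C\sqrt n\,\norm{z}\qquad(z\in\mathbb R^n).
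\end{equation}
In particular $\sup_n\kappa(n)$ is finite. Steinerberger \cite{St} deduced from the existence of flat Littlewood polynomials \cite{BBMST} that $A$ can be taken circulant, and asked for explicit constructions with small constants.

Alexeev, Jasper and Mixon \cite{AJM} then showed, by random rounding of flat orthogonal matrices, that $\kappa(n)\le1+n^{-a}$ for each $a<17/92$ and all sufficiently large $n$. They also tabulated examples for $n\le30$. They asked for the value of $\sup_n\kappa(n)$ \cite[Problem 12]{AJM} and conjectured that it is $2$. Their asymptotic theorem makes this a finite question, but a very large one: even under the Hadamard conjecture, they obtain $\kappa(n)<2$ from their estimate only for $n>3.11\times10^6$.

We prove the conjecture, and we show that $n=3$ is the only order at which the supremum is attained (Theorem~\ref{thm:main}). The same matrices show that the largest possible $c$ in \eqref{intro:DR} is $1/\sqrt3$ (Corollary~\ref{cor:smin}).

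\subsection*{The extremal order}
The lower bound is elementary and known; see \cite[Table 1]{AJM}. Let $A$ be an invertible sign matrix of order three. After changing the signs of some rows, we may assume that each row has an even number of negative entries. The rows are distinct, so any two of them differ in exactly two places. Hence $AA^t=4I-J$, where $J$ is the all-ones matrix. The singular values of $A$ are therefore $2,2,1$, and
\begin{equation}\label{intro:three}
 \kappa(3)=2.
\end{equation}
The problem is to do better in every other order.

\subsection*{From all orders to a finite list}
Call $n$ \emph{admissible} if there are a sign matrix $A$ of order $n$ and a number $\alpha\ge4n/9$ with
\begin{equation}\label{intro:adm}
 \boxed{\alpha I\le A^tA<4\alpha I.}
\end{equation}
The Kronecker product with a Hadamard matrix of order two doubles both $n$ and $\alpha$. It is therefore enough to treat $n=6$ and the odd orders other than three.

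We write $n=r_1+\dots+r_k$ and look for a matrix of the form
\begin{equation}\label{intro:RS}
 A=(R_1\oplus\dots\oplus R_k)\,S.
\end{equation}
Each $R_i$ is a sign matrix of order $r_i$, either a Hadamard matrix or one of the classical matrices of maximal determinant. Each column of $S$ has exactly one nonzero entry, equal to $\pm1$, in each of the $k$ corresponding groups of rows, so $A$ is a sign matrix. The Gram matrices of the two factors are diagonal up to corrections of small rank, and \eqref{intro:adm} then follows from a few scalar inequalities.

The factorization \eqref{intro:RS} is a variant of Craigen's weaving \cite{Craigen}. To accommodate unequal orders $r_i$ we replace some pairs of sign vectors by their half-sum and half-difference, a device familiar from the product constructions of Turyn \cite{Turyn} and Agaian \cite{Agaian}. Gluing matrices along an additive decomposition of $n$ is also the strategy of \cite{DR}, where the decomposition comes from Vinogradov's theorem and the gluing is different.

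The orders that remain after each step are as follows:
\[
\begin{gathered}
 \text{all odd orders}\ \xrightarrow{\ k\text{ large}\ }\ n<2304
 \ \xrightarrow{\ k=5,\ 8\ }\ n\le83\text{ or }n\in\{163,171\}\\[3pt]
 \xrightarrow{\ k\le5\ }\ n\in\{3,9,17,19\}
 \ \xrightarrow{\ \text{direct examples}\ }\ \boxed{n=3.}
\end{gathered}
\]

All matrices are real, $A^t$ is the transpose of $A$, and $\norm{\cdot}$ is the Euclidean norm or the associated operator norm. For symmetric matrices, $X\le Y$ and $X<Y$ mean that $Y-X$ is positive semidefinite and positive definite, respectively. We write $\one$ for the all-ones vector and $\one_T$ for the indicator vector of a set $T$.

\section{Main results}\label{sec:main}
\begin{theorem}[The optimal uniform bound]\label{thm:main}
Every positive integer $n\ne3$ is admissible. In particular, $\kappa(n)<2$ for all $n\ne3$, and
\begin{equation}\label{eq:main}
 \boxed{\sup_{n\ge1}\kappa(n)=\kappa(3)=2.}
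\end{equation}
\end{theorem}

\begin{corollary}[The smallest singular value]\label{cor:smin}
One has
\[
 \boxed{\inf_{n\ge1}\ \max_{A\in\{-1,1\}^{n\times n}}\frac{\sigma_{\min}(A)}{\sqrt n}=\frac1{\sqrt3}.}
\]
For $n\ne3$ the inner maximum is at least $2/3$.
\end{corollary}

The construction can also improve on the known small examples. The conjectural value of $\kappa(21)$ in \cite[Table 1]{AJM} is $\sqrt3$.

\begin{proposition}\label{prop:21}
One has $\kappa(21)<\sqrt{43}/4<1.64$.
\end{proposition}

\subsection*{Three direct examples}
The following orders are treated without \eqref{intro:RS}. The condition numbers obtained for $9$ and $19$ are those listed in \cite{AJM}.

\smallskip\noindent\emph{The orders $9$ and $17$.}
Let $K$ be a conference matrix of order four: it has zero diagonal, entries $\pm1$ elsewhere, and $K^tK=3I$. Put
\[
 M_8=I_4\otimes J_2+K\otimes(2I_2-J_2),\qquad M_{16}=(J_4-2I_4)\otimes(J_4-2I_4).
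\]
The sign matrix $M_8$ acts as $2I$ on the vectors $z\otimes(1,1)^t$ and as $2K$ on the vectors $z\otimes(1,-1)^t$. The matrix $M_{16}$ is Hadamard, with all row and column sums equal to $4$. Border each matrix by a row and a column of ones, with $-1$ in the corner. The plane spanned by $\one$ and the new coordinate vector is invariant, as is its orthogonal complement. On that plane the two bordered matrices act as
\[
 \begin{pmatrix}2&\sqrt8\\ \sqrt8&-1\end{pmatrix},\qquad
 \begin{pmatrix}4&4\\4&-1\end{pmatrix}.
\]
The singular values are thus $2$, $2\sqrt3$, $(\sqrt{41}\pm1)/2$ in order $9$, and $4$, $(\sqrt{89}\pm3)/2$ in order $17$. This gives \eqref{intro:adm} with $\alpha=4$ and $\alpha=10$, respectively.

\smallskip\noindent\emph{The order $19$.}
Let $A$ be the circulant whose first row has its negative entries at $\{0,1,2,3,7,11,14\}$. This set is invariant under multiplication by $7$ modulo $19$, and the differences $1,2,4$ occur in it $3,2,2$ times. Hence $A^tA=20I-J+4X$, where $X$ is the circulant zero-one matrix of the six nonzero cubes modulo $19$. Its eigenvalues are $25$ and $20+4\eta$, where $\eta$ runs over the cubic Gaussian periods, the roots of $\eta^3+\eta^2-6\eta-7$. These lie in $(-5/2,3)$, so \eqref{intro:adm} holds with $\alpha=10$.

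\section{The construction and its spectrum}\label{sec:construction}
\subsection{The blocks}
A \emph{block} of order $r$ is a sign matrix $R$ of one of the following four kinds. In each case $p=4\lfloor r/4\rfloor$.
\begin{enumerate}
\item \emph{Hadamard blocks:} $r=p$ and $R^tR=pI$. The set of their orders is closed under doubling. It contains every multiple of four up to $664$ \cite{KT,BEHO}, and $Q(Q+1)$ for every prime power $Q\equiv3\pmod4$ \cite{Dj}. It also contains $4(a+a')$ whenever $a$ and $a'$ have the form $2^i10^j$ with $i,j\ge0$, by Turyn's construction from two Golay pairs \cite{Turyn}.
\item \emph{Barba blocks:} $r=p+1$ and $R^tR=pI+J$. They exist for $r=5,13,41$ (see \cite[Section 4]{Orrick}) and for $r=2Q(Q+1)+1$ with $Q$ an odd prime power \cite{Brouwer,NR}.
\item \emph{Ehlich--Wojtas blocks:} $r=p+2$ and $R^tR=pI+2(J_{r/2}\oplus J_{r/2})$. They exist for $r=6,10,18$ \cite{Ehlich} and for $r=2Q(Q+1)+2$ with $Q$ any prime power \cite{KKS}.
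\item \emph{The blocks of orders $7,11,15$:} $r=p+3$ and $R^tR=pI+4(J_{a_1}\oplus\dots\oplus J_{a_4})-J$, where $(a_1,\dots,a_4)$ is $(2,2,2,1)$, $(5,2,2,2)$, $(4,4,4,3)$, respectively. These are matrices of maximal determinant, due to Williamson, to Ehlich, and to Smith and Cohn; see \cite{Orrick}.
\end{enumerate}
Put $\gamma=0,1,2,4$ in the four cases. The all-ones summands divide the columns of $R$ into $\gamma$ \emph{parts}; a Hadamard block has no parts. In all cases
\begin{equation}\label{eq:block}
 pI\le R^tR\le pI+\gamma\sum_{T\text{ part}}\one_T\one_T^t.
\end{equation}
In the fourth case the lower bound is the Cauchy--Schwarz inequality for four terms. The right side has norm $p+\gamma\max|T|<4p$, and $p\ge4r/9$. Hence the order of any block is admissible. Together with the trivial order one, this settles
\begin{equation}\label{eq:single}
 n\in\{1,5,6,7,11,13,15,25,41,61\}.
\end{equation}

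\subsection{Joining the blocks}
Fix blocks $R_1,\dots,R_k$ with parameters $r_i,p_i,\gamma_i$, and put $n=\sum r_i$. Let $C$ be a sign matrix of order $c$, where $k\le c\le2k$. Divide its rows into $k$ groups of one or two rows, and assign one group to each block. We call $C$ a \emph{connector}, and we say that it is \emph{doubled} at the $c-k$ blocks that receive two rows.

Replace each group of two rows $a,a'$ by $(a+a')/2$ and $(a-a')/2$. These vectors have entries in $\{0,\pm1\}$ and complementary supports. Thus every column of the resulting matrix $C'$ has exactly one nonzero entry in each group.

Suppose that $C_1,\dots,C_b$ are connectors, of which exactly $r_i-b$ are doubled at $R_i$ for each $i$. Then $r_i$ rows of $C_1'\oplus\dots\oplus C_b'$ are assigned to $R_i$. Match them with the columns of $R_i$ in any order, and multiply them by any signs. This defines an $n\times n$ matrix $S$, and we put
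\[
 A=(R_1\oplus\dots\oplus R_k)\,S.
\]
The $i$th segment of any column of $A$ is a column of $R_i$ or its negative, so $A$ is a sign matrix. The row indices of $S$ will be called \emph{positions}.

Except in Section~\ref{sec:31}, each connector satisfies $CC^t=qI$ or $CC^t=qI+J$, where $q$ may depend on the connector. We speak of Hadamard and Barba connectors. A row that is alone in its group receives the \emph{weight} $q$, and a half-sum or half-difference receives the weight $q/2$. In a Barba connector, the single rows and the half-sums are called \emph{marked}. Expanding the inner products shows that $C'C'^t$ is the diagonal matrix of the weights, plus the all-ones matrix on the marked rows in the Barba case. Hence, if $C_1,\dots,C_t$ are the Barba connectors,
\begin{equation}\label{eq:SSt}
 SS^t=W+\sum_{j=1}^tv_jv_j^t,\qquad W=\operatorname{diag}(w_s),
\end{equation}
where $w_s$ is the weight of position $s$. The vector $v_j$ has one nonzero entry in each block $R_i$, at the marked position $s(i,j)$ of $C_j$. These entries are signs that we may choose freely, and the $v_j$ have disjoint supports. The weights in each block add up to $n-t$.

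\begin{lemma}\label{lem:deal}
Consider $u$ connectors of the same order $c\in[k,2k]$. If $d_1,\dots,d_k$ are integers in $[0,u]$ with sum $u(c-k)$, the groups can be chosen so that exactly $d_i$ of these connectors are doubled at $R_i$.
\end{lemma}
\begin{proof}
List the index $1$ exactly $d_1$ times, then the index $2$ exactly $d_2$ times, and so on. Deal this list cyclically to the $u$ connectors. Each receives $c-k$ indices, and they are distinct because $d_i\le u$.
\end{proof}

\begin{lemma}\label{lem:q}
Suppose that $q$ is a Hadamard order and $q+1$ is a Barba order, that $q/2<k\le q$, and that $n=qb+t$ with $1\le t\le b$. Assume that
\begin{equation}\label{eq:feasible}
 b+t\le r_i\le2b\quad(i\le q+1-k),\qquad b\le r_i\le2b-t\quad(i>q+1-k).
\end{equation}
Then the blocks can be joined by $t$ Barba connectors of order $q+1$ and $b-t$ Hadamard connectors of order $q$. The block $R_i$ has $2(r_i-b)$ positions of weight $q/2$ and $2b-r_i$ of weight $q$. Its marked positions have weight $q/2$ if $i\le q+1-k$, and weight $q$ otherwise.
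\end{lemma}
\begin{proof}
Double every Barba connector at the first $q+1-k$ blocks. By \eqref{eq:feasible}, the number of further doublings needed at each block lies in $[0,b-t]$. These numbers add up to $n-kb-t(q+1-k)=(b-t)(q-k)$, so Lemma~\ref{lem:deal} applies.
\end{proof}

\subsection{The spectral estimate}
Let $\alpha,\beta>0$ satisfy
\begin{equation}\label{eq:ab}
 \alpha\le p_iw_s<\beta\qquad\text{for every position $s$ of every block $R_i$}.
\end{equation}
For a part $T$ of $R_i$, put
\begin{equation}\label{eq:phi}
 \varphi(T)=\gamma_i\sum_{s\in T}\frac{w_s}{\beta-p_iw_s}.
\end{equation}
If $\varphi(T)<1$, define $y_T\in\mathbb R^t$ by
\begin{equation}\label{eq:y}
 y_T(j)=\left(\frac{\gamma_i\beta}{1-\varphi(T)}\right)^{1/2}\frac{v_j(s)}{\beta-p_iw_s}
 \quad\text{if }s=s(i,j)\in T,
\end{equation}
and $y_T(j)=0$ otherwise. Finally, set
\begin{equation}\label{eq:gx}
 g=\max_{j\le t}\sum_{i=1}^k\frac{p_i}{\beta-p_iw_{s(i,j)}},\qquad
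 Y=\sum_Ty_Ty_T^t,\qquad
 x=\sum_{i:\,\gamma_i>0}\ \max_{T\text{ part of }R_i}\norm{y_T}^2.
\end{equation}
The vectors $y_T$ belonging to one block have disjoint supports, so $\norm Y\le x$.

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:ab}, and assume that $\varphi(T)<1$ for every part $T$. If $g+\norm Y<1$, and in particular if $g+x<1$, then $\alpha I\le A^tA<\beta I$.
\end{proposition}
\begin{proof}
Let $G_0=\bigoplus_ip_iI_{r_i}$, let $U$ be the matrix with columns $\sqrt{\gamma_i}\,\one_T$, and put $G=G_0+UU^t$. By \eqref{eq:block},
\[
 S^tG_0S\le A^tA\le S^tGS.
\]
The matrix on the left has the same eigenvalues as $G_0^{1/2}SS^tG_0^{1/2}$, and the latter is at least $G_0W\ge\alpha I$ by \eqref{eq:SSt}. This proves the lower bound. In the same way, $S^tGS<\beta I$ is equivalent to $SS^t<\beta G^{-1}$. With $V=(v_1,\dots,v_t)$, it remains to prove
\begin{equation}\label{eq:goal}
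 VV^t<\beta G^{-1}-W.
\end{equation}

The diagonal matrix $D=\beta W^{-1}-G_0$ is positive definite by \eqref{eq:ab}. The matrix $\Phi=U^tD^{-1}U$ is diagonal, with entries $\varphi(T)<1$. Hence $Z=\beta W^{-1}-G=D-UU^t$ is positive definite, and the Woodbury identity gives
\[
 Z^{-1}=D^{-1}+D^{-1}U(I-\Phi)^{-1}U^tD^{-1}.
\]
From $G<\beta W^{-1}$ we get $\beta G^{-1}-W>0$. Since $\beta G^{-1}-W=G^{-1}ZW$,
\[
 (\beta G^{-1}-W)^{-1}=\beta W^{-1}Z^{-1}W^{-1}-W^{-1}
 =G_0\Delta+\beta\,\Delta U(I-\Phi)^{-1}U^t\Delta,
\]
where $\Delta=(\beta I-G_0W)^{-1}$. Multiply by $V^t$ on the left and by $V$ on the right. The first term becomes a diagonal matrix with entries at most $g$, and the second becomes $Y$. Therefore $V^t(\beta G^{-1}-W)^{-1}V<I$, which is equivalent to \eqref{eq:goal}.
\end{proof}
From now on $\beta=4\alpha$, except in the proof of Proposition~\ref{prop:21}.

\section{Sums of Hadamard orders and the large dimensions}\label{sec:large}
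\begin{lemma}\label{lem:barba}
If $b\ge96$ is an integer outside $[274,306]$, there is a Barba order $p+1$ with $4b/3\le p<2b$.
\end{lemma}
\begin{proof}
We need $b\in(p/2,3p/4]$ for some $p=2Q(Q+1)$ with $Q$ an odd prime power. Two consecutive intervals of this kind leave no gap if the ratio of the values of $p$ is at most $3/2$. The values $p=180,264,364$ cover $91\le b\le273$. The next values are $612,760,1104,1300$, and the last of them corresponds to $Q=25$. For $Q\ge25$ there is a prime between $Q$ and $6Q/5$ \cite{Nagura}, so all later ratios are less than $36/25$. Thus every $b\ge307$ is covered.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $b\ge96$, and let $\ell\ge2$ be the least integer with $7b/4\le166\cdot2^\ell$. Every multiple of four $N\ge7b(\ell+2)/4$ is a sum of Hadamard orders lying in $[4b/3,7b/4]$.
\end{lemma}
\begin{proof}
Every multiple of $2^\ell$ in the interval equals $2^{\ell-2}\cdot4j$ with $j\le166$, and so is a Hadamard order. If $\ell>2$, minimality gives $2^\ell<7b/332$. Thus $2^\ell\le b/24$ in all cases. The least and greatest multiples $a,a'$ of $2^\ell$ in the interval satisfy $a<11b/8$ and $a'>41b/24>6a/5$. The sums of $j$ such multiples fill the multiples of $2^\ell$ in $[ja,ja']$, and consecutive ranges overlap for $j\ge5$. Since $5a<7b$, every multiple of $2^\ell$ that is at least $7b$ is a sum of the required kind. This proves the lemma if $\ell=2$.

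Suppose that $\ell>2$. Consecutive members of the sequence $16\cdot2^i,\,20\cdot2^i,\,25\cdot2^i$ $(i\ge0)$ have ratio at most $32/25$, so one of them, say $h$, lies in $[4b/3,128b/75]$. For this member $2^i\ge4b/75>2^\ell\ge8$. Hence $2^\ell$ divides $h$, and $h/4$ is a product of a power of $2$ and a power of $10$. By Turyn's construction, $h+2^\nu$ is a Hadamard order for $2\le\nu<\ell$, and it is less than $128b/75+b/24<7b/4$. Subtract $h+2^\nu$ from $N$ for each nonzero binary digit $2^\nu$ of $N$ with $\nu<\ell$. There are at most $\ell-2$ such digits, so what remains is a multiple of $2^\ell$ that is at least $7b$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $q\ge24$ be a Hadamard order such that $q+1$ is a Barba order. An odd integer $n$ is admissible if $b=\lfloor n/q\rfloor$ satisfies $4q\le b\le2^{q/2}$ and $b\notin[274,306]$.
\end{proposition}
\begin{proof}
Put $t=n-qb$, so that $1\le t<q\le b/4$. Choose $p$ by Lemma~\ref{lem:barba}, and choose $e\in\{1,3\}$ with $e\equiv n\pmod4$. Then $N=n-e(p+1)$ is a multiple of four, and $N\ge(q-6)b$. In Lemma~\ref{lem:sums} we have $\ell\le q/2-6$, so $7(\ell+2)/4\le q-6$. Thus $n$ is the sum of the orders of $e$ Barba blocks of order $p+1$, which we list first, and of Hadamard blocks with orders in $[4b/3,7b/4]$.

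The number $k$ of blocks satisfies
\[
 \frac q2<\frac n{2b}\le k\le\frac{3n}{4b}\le\frac34\Big(q+\frac14\Big).
\]
In particular $q+1-k\ge3\ge e$. Since $t\le b/4$, condition \eqref{eq:feasible} holds, and we join the blocks by Lemma~\ref{lem:q}. The inequalities \eqref{eq:ab} hold with $\alpha=2bq/3\ge4n/9$ and $\beta=8bq/3$.

For a Barba block, of order $r=p+1$,
\[
 \varphi=\frac{r-b}{8b/3-p/2}+\frac{2b-r}{8b/3-p}.
\]
This expression increases if $r$ is replaced by $p$. With $z=8/3-p/b$, and using $p<2b$ in the first denominator, we obtain
\[
 \varphi\le\frac35\Big(\frac53-z\Big)+1-\frac2{3z}\le2-2\sqrt{2/5}<\frac34.
\]
The marked positions of the Barba blocks have weight $q/2$. Therefore
\[
 x\le3t\cdot\frac{4\beta}{(5bq/3)^2}<\frac{288}{25b}\le\frac3{25}.
\]

To estimate $g$, write the weight of the marked positions of $R_i$ as $q/\mu_i$ with $\mu_i\in\{1,2\}$, and put $z_i=p_i/(b\mu_i)$. Then $z_i\in[2/3,7/4]$, $\sum\mu_i=q+1$, and $\sum\mu_iz_i\le n/b\le q+1/4$. On $[2/3,7/4]$ the convex function $z/(8/3-z)$ lies below its chord $(16z-7)/11$. Hence
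\[
 g=\frac1q\sum_i\frac{\mu_iz_i}{8/3-z_i}\le\frac{16(q+1/4)-7(q+1)}{11q}<\frac9{11}.
\]
As $9/11+3/25<1$, Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:large}
Every odd $n>2304$ is admissible.
\end{corollary}
\begin{proof}
The value $q=24$ covers $[2304,\,24\cdot2^{12}]$ except for $[6576,7367]$. The value $q=40$ covers $[6400,\,40\cdot2^{20}]$ except for $[10960,12279]$. Together they cover $[2304,\,40\cdot2^{20}]$.

For $i\ge1$, let $q_i=2Q(Q+1)$ with $Q=3^{2i+1}$. Then $q_i$ is a Hadamard order, $q_i+1$ is a Barba order, and $q_i$ covers $[4q_i^2,\,q_i2^{q_i/2}]$. We have $q_1=1512$ and $4q_1^2<40\cdot2^{20}$. Also $q_{i+1}<81q_i$, which gives $4q_{i+1}^2<q_i2^{q_i/2}$. These intervals therefore leave no gap.
\end{proof}

\section{The intermediate orders}\label{sec:middle}
\subsection{Five blocks}\label{sec:five}
Write the odd integer $n$ as $n=4m+t$, with $m$ odd and $t\in\{1,3,5,7\}$. Take $k=5$, with $t$ Barba connectors of order $5$ and $(m-t)/2$ Hadamard connectors of order $8$. By Lemma~\ref{lem:deal}, five blocks whose orders add up to $n$ can be joined in this way if
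\begin{equation}\label{eq:feasible5}
 \frac{m+t}2\le r_i\le m\qquad(1\le i\le5).
\end{equation}
The block $R_i$ then has $m-r_i$ positions of weight $8$ and $2r_i-m$ positions of weight $4$. Its $t$ marked positions have weight $4$.

\begin{proposition}\label{prop:five}
The odd integers $n$ in the following table are admissible. In each row $p+3\le m\le M$.
\begin{center}\small
\begin{tabular}{lrrc}\toprule
$n$&$p$&$M$&bound for \eqref{eq:caseA}\\\midrule
$109$--$155$&$24$&$37$&$.825$\\
$173$--$251$&$40$&$61$&$.710$\\
$253$--$435$&$60$&$107$&$.940$\\
$461$--$731$&$112$&$181$&$.685$\\
$733$--$1067$&$180$&$265$&$.564$\\
$1069$--$1467$&$264$&$365$&$.502$\\
$1469$--$2307$&$364$&$575$&$.617$\\\midrule
$63,69,71,73,75$&$12$&$17$&$.903$\\
$157,159,161,165,167,169$&$24$&$41$&$.970$\\\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Each $p$ in the table equals $2Q(Q+1)$ with $Q\in\{2,3,4,5,7,9,11,13\}$, so there are blocks of orders $p+1$ and $p+2$. If $n\equiv1\pmod4$, take a block of order $p+1$ and four Hadamard blocks. If $n\equiv3\pmod4$, take blocks of orders $p+1$ and $p+2$ and three Hadamard blocks. Choose the Hadamard orders to be multiples of four that have the required sum $N$ and differ from one another by at most four.

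We first check that these orders are at most $m$; in particular the Hadamard blocks exist. Consider the first seven rows. With four Hadamard blocks, $N\le4m+4-p\le4(m-3)$. With three, $N\le4m+4-2p$, which is at most $3(m-3)$ if $m\le2p-13$. Since $[m-3,m]$ contains a multiple of four, this suffices. The only remaining case is $(p,m)=(24,37)$, where $N\le104<3\cdot36$. In the last two rows, the Hadamard orders are all $12$ for $n=63$, lie in $\{12,16\}$ for $69\le n\le75$, lie in $\{36,40\}$ for $n=167$, and lie in $\{32,36\}$ otherwise. So in these two rows they lie in $[p,m]$.

Let $p_0=\min_ip_i$ and $\alpha=4p_0$. We shall see in each of the two cases below that
\begin{equation}\label{eq:p0}
 2p_0\ge m+7.
\end{equation}
This inequality gives the lower bound in \eqref{eq:feasible5}, the inequalities \eqref{eq:ab}, and $\alpha>n/2$.

In the block of order $p+2$, distribute the positions of each weight, and also the marked positions, as evenly as possible between the two parts. Then every part of every block satisfies
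\begin{equation}\label{eq:phistar}
 \varphi(T)\le\varphi^*:=\frac{2p+3-m}{4p_0-p}+\frac{m-p-1}{2p_0-p}.
\end{equation}
The Barba block has $t$ marked positions, and each part of the block of order $p+2$ has at most $(t+1)/2$. Hence, if $\varphi^*<1$,
\begin{equation}\label{eq:gx5}
 g=\frac14\sum_{i=1}^5\frac{p_i}{4p_0-p_i},\qquad
 x\le\frac{(2t+1)\,p_0}{(4p_0-p)^2(1-\varphi^*)}.
\end{equation}

\emph{The case $p_0=p$.} In every row $M\le2p-7$, which proves \eqref{eq:p0}. Here $\varphi^*=(2m-p)/(3p)<1$. For $p\le z\le m$,
\[
 \frac z{4p-z}=\frac13+\frac{4(z-p)}{3(4p-z)}\le\frac13+\frac{4(z-p)}{3(4p-m)}.
\]
Since $\sum p_i\le4m+4$, it follows from \eqref{eq:gx5} that
\begin{equation}\label{eq:caseA}
 g+x\le\frac5{12}+\frac{4m+4-5p}{3(4p-m)}+\frac{2t+1}{3(4p-2m)}.
\end{equation}
The right side increases with $m$ and $t$. The last column of the table bounds its value at $m=M$ and $t=7$, except in the last row, where $t\le5$ and we use $t=5$. All these bounds are less than one.

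\emph{The case $p_0<p$.} This occurs only in the first seven rows. The Hadamard orders lie in $\{p_0,p_0+4\}$, one of them equals $p_0$, and $p_0\le p-4$. Adding the five orders gives $4m\le2p+3p_0+8$ when $n\equiv3\pmod4$, and $4m\le p+4p_0+12$ when $n\equiv1\pmod4$. In both cases
\begin{equation}\label{eq:caseB}
 4m\le2p+3p_0+8.
\end{equation}
As $m\ge p+3$, we obtain $3p_0\ge2p+4$. Thus $p_0=20$ if $p=24$, while $2p_0-p\ge(p+8)/3\ge16$ if $p\ge40$. So we always have
\[
 p_0\ge20,\qquad p\le\tfrac32p_0,\qquad 2p_0-p\ge16,\qquad4p_0-p\ge56.
\]
By \eqref{eq:caseB}, $2p_0-m\ge(2p_0-p)/2+p_0/4-2\ge11$, which proves \eqref{eq:p0}. Substituting \eqref{eq:caseB} in \eqref{eq:phistar} gives $\varphi^*<.69$; see Section~\ref{sec:numbers}. Now \eqref{eq:gx5} yields
\[
 g\le\frac14\Big(2\cdot\frac35+3\cdot\frac37\Big)<.622,\qquad
 x\le\frac{15\cdot(2/5)}{56\cdot0.31}<.346.
\]
In both cases Proposition~\ref{prop:criterion} applies.
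\end{proof}

\subsection{Eight blocks}
The next construction fills the two longest gaps in the preceding table.

\begin{proposition}\label{prop:eight}
The odd integers in $[85,107]$ and in $[437,459]$ are admissible.
\end{proposition}
\begin{proof}
Let $t\in\{1,3\}$ satisfy $t\equiv n\pmod4$. We use $k=8$ blocks, with $t$ Barba connectors of order $13$, $u$ Hadamard connectors of order $12$, and $u'$ Hadamard connectors of order $8$. Put $b=t+u+u'$. By Lemma~\ref{lem:deal}, the blocks can be joined, with $o_i$ Barba connectors doubled at $R_i$, provided that
\begin{equation}\label{eq:feasible8}
 0\le o_i\le t,\qquad\sum_io_i=5t,\qquad0\le r_i-b-o_i\le u.
\end{equation}
We make the following choices, where exponents denote repetitions. In each case both the orders of the blocks and the orders of the connectors add up to $n$.
\begin{enumerate}
\item[(a)] For $n=96+t-4a$ with $0\le a\le3$, take $u=8-t-a$, $u'=a$, and blocks of orders $(13^t,12^u,8^a)$. Here $b=8$.
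\item[(b)] For $n=96+t+4a$ with $a\in\{1,2\}$, take $u=8-t-a$, $u'=2a$, and blocks of orders $(13^t,16^a,12^u)$. Here $b=8+a$.
\item[(c)] For $437\le n\le459$, take $b=\lceil(n-t)/12\rceil\in\{37,38\}$ and $u'=(12b-n+t)/4\le2$, so that $u\ge32$. Take $t$ blocks of order $61$, followed by $8-t$ Hadamard blocks with orders in $[48,60]$. This is possible because $48\le(n-61t)/(8-t)\le60$.
\end{enumerate}
The vector $(o_i)=(t,t,t,t,t,0,0,0)$ satisfies \eqref{eq:feasible8} in all cases except $n=91$. For $n=91$ take $(o_i)=(3,3,3,2,2,2,0,0)$.

All weights belong to $\{6,8,12\}$. No connector is doubled at a block of order $8$, so such a block has no weight $6$. Therefore \eqref{eq:ab} holds with $\alpha=64,72,288$ in (a), (b), (c), and $\alpha\ge4n/9$. A Barba block has $p+1$ weights in $[6,12]$ with sum $n-t$, and its marked positions have weight $6$. By the convexity of $w/(\beta-pw)$,
\begin{equation}\label{eq:phi8}
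 \varphi\le\frac{6(p+1-\theta)}{\beta-6p}+\frac{12\theta}{\beta-12p},\quad
 \theta=\frac{n-t}6-p-1,\qquad
 x\le\frac{9\beta}{(\beta-6p)^2(1-\varphi)}.
\end{equation}
Each Barba connector has five marked positions of weight $6$ and three of weight $12$. In (b), the latter three lie in blocks of order $12$. Substitution gives the following upper bounds (Section~\ref{sec:numbers}):
\[
\begin{array}{c|cccc}
 &\beta&\varphi&g&x\\\hline
\text{(a)}&256&.648&.648&.194\\
\text{(b)}&288&.602&.584&.140\\
\text{(c)}&1152&.766&.796&.071
\end{array}
\]
In each row $g+x<1$.
\end{proof}

\section{The small orders}\label{sec:small}
\subsection{Three blocks}\label{sec:three}
Apply Lemma~\ref{lem:q} with $q=4$, $k=3$, and $n=4b+t$, where $t\in\{1,3\}$. The marked positions have weight $2$ in $R_1$ and $R_2$, and weight $4$ in $R_3$. In an Ehlich--Wojtas block, divide the positions of each weight equally between the two parts, and put at most two marked positions in each part.

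Every row of the following table satisfies \eqref{eq:feasible}, \eqref{eq:ab} and $\alpha\ge4n/9$. The values of $\varphi$ and the summands of $x$ refer to the non-Hadamard blocks, in the order listed.
\begin{center}\small
\begin{tabular}{rlrlllc}\toprule
$n$&$r_1,r_2,r_3$&$\alpha$&$\varphi$&$g$&$x$&$g+x\le$\\\midrule
21&$8,8,5$&16&$5/12$&$5/12$&$1/21$&.465\\
23&$10,8,5$&16&$5/12,\ 5/12$&$5/12$&$4/21+1/7$&.750\\
29&$13,8,8$&16&$17/20$&$43/60$&$4/15$&.984\\
33&$13,12,8$&24&$19/36$&$11/24$&$2/51$&.498\\
35&$13,14,8$&24&$19/36,\ 1/2$&$11/24$&$2/17+4/27$&.725\\
37&$13,12,12$&24&$23/36$&$7/12$&$2/39$&.635\\
39&$13,14,12$&24&$23/36,\ 11/18$&$7/12$&$2/13+4/21$&.928\\
53&$20,20,13$&40&$13/28$&$37/84$&$1/42$&.465\\
55&$24,18,13$&32&$17/24,\ 13/20$&$37/60$&$4/21+6/35$&.979\\
57&$25,16,16$&32&$37/40$&$43/60$&$4/15$&.984\\
59&$25,20,14$&40&$65/112,\ 1/2$&$41/84$&$30/329+5/49$&.682\\
65&$25,24,16$&48&$13/24$&$11/24$&$2/99$&.479\\
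67&$25,26,16$&48&$13/24,\ 19/36$&$11/24$&$2/33+4/51$&.598\\
77&$25,28,24$&48&$17/24$&$127/204$&$2/63$&.655\\
79&$25,26,28$&48&$17/24,\ 25/36$&$41/60$&$2/21+4/33$&.900\\
81&$25,32,24$&48&$55/72$&$2/3$&$2/51$&.706\\
163&$61,62,40$&120&$11/20,\ 49/90$&$11/24$&$2/81+4/123$&.516\\
171&$61,68,42$&120&$107/180,\ 21/40$&$505/1032$&$2/73+3/76$&.557\\\bottomrule
\end{tabular}
\end{center}
By Proposition~\ref{prop:criterion}, all these orders are admissible.

\begin{proof}[Proof of Proposition~\ref{prop:21}]
Use the matrix of the first row with $\alpha=16$ and $\beta=43$. Then \eqref{eq:ab} holds, $\varphi=g=20/27$, and $x=43/189$. Hence $g+x=183/189<1$, so $16I\le A^tA<43I$.
\end{proof}

\subsection{The orders 27, 43 and 83}
For $n=27$, take blocks of orders $11,8,8$. Use three Barba connectors of order $5$, doubled at the pairs of blocks $\{1,2\},\{1,2\},\{1,3\}$, and three Hadamard connectors of order $4$, doubled at the blocks $1,1,3$. With $\alpha=16$ we have $g=7/12$. The block of order $11$ has ten positions of weight $2$, including the marked ones, and one of weight $4$. Put one marked position in each part of size two, and put the position of weight $4$ in one of these parts. Then $\varphi=5/6$ on the part of size five, and $\varphi=1/3,1/3,2/3$ on the others. Thus $x=1/3$ and $g+x=11/12$.

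For $n=43$, apply Lemma~\ref{lem:q} with $q=4$, $b=10$, $t=3$ and orders $15,16,12$. With $\alpha=24$ we have $g=2/3$. The block of order $15$ has ten positions of weight $2$ and five of weight $4$. Give each part of size four exactly one position of weight $4$ and exactly one marked position. Then $\varphi=2/3$ on these parts, and $\varphi=7/9$ on the remaining part, which has no marked position. Thus $x=2/9$ and $g+x=8/9$.

For $n=83$, proceed as in Section~\ref{sec:three} with orders $32,26,25$ and $\alpha=48$. Then $g=2/3$. Also $\varphi=3/4$ on both parts of the second block, and $\varphi=55/72$ on the third block. Choose the signs in \eqref{eq:y} so that the three vectors $y_T$ are
\[
 \sqrt{2/27}\,(1,-1,0)^t,\qquad\sqrt{2/27}\,(0,0,1)^t,\qquad\sqrt{3/34}\,(1,1,1)^t.
\]
Then $(1,-1,0)^t$ is an eigenvector of $Y$ with eigenvalue $4/27$. On its orthogonal complement, $Y$ has the matrix
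\[
 \begin{pmatrix}6/34&3\sqrt2/34\\3\sqrt2/34&3/34+2/27\end{pmatrix},
\]
whose row sums are less than $.31$. Hence $g+\norm Y<1$.

\subsection{The orders 45, 47, 49 and 51}
Use the five-block construction of Section~\ref{sec:five} with $m=11$ and $t=2a-1$, where $1\le a\le4$. Take one block of order $11$, $a$ blocks of order $10$, and $4-a$ blocks of order $8$. Condition \eqref{eq:feasible5} holds, and all $p_i$ equal $8$. With $\alpha=32$ we have $g=5/12$.

The block of order $11$ has only the weight $4$. A block of order $10$ has exactly one position of weight $8$; we call the part containing it the second part. By \eqref{eq:phi} and \eqref{eq:y}, the values of $\varphi$ and the squares of the nonzero entries of $y_T$ are as follows:
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{order }11}&\multicolumn{2}{c}{\text{order }10}\\
 T&\text{size }5&\text{size }2&\text{first}&\text{second}\\\hline
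 \varphi(T)&5/6&1/3&5/12&7/12\\
 y_T(j)^2&1/3&1/12&1/21&1/15
\end{array}
\]

Let $a=4$, so that $t=7$. In the block of order $11$, put the marked position of $C_1$ in the part of size five, and put two marked positions in each other part. This block contributes at most $\operatorname{diag}(1/3,1/6,\dots,1/6)$ to $Y$.

In each block of order $10$, put the marked positions of $C_1,\dots,C_4$ in the first part and those of $C_5,C_6,C_7$ in the second. Fix a Hadamard matrix of order four. In the $\nu$th block of order $10$, take the signs on the first part from its $\nu$th row, and the signs on the second part from the first three entries of that row. These four blocks together contribute $\frac4{21}I_4\oplus\frac4{15}I_3$. Therefore
\[
 \norm Y\le\max\Big\{\frac13+\frac4{21},\ \frac16+\frac4{15}\Big\}=\frac{11}{21}<1-g.
\]
For $a<4$, make the same choices for $C_1,\dots,C_t$ and for the $a$ blocks of order $10$. The new matrix $Y$ is bounded above by a principal submatrix of the previous one, so the same estimate holds.

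\subsection{The order 31}\label{sec:31}
Take blocks of orders $7,8,8,8$, and let $R$ be their direct sum. Use six Hadamard connectors of order $4$. As a seventh connector, use the transpose of the block of order $7$, with its rows grouped according to the four parts. Assign its single row to the singleton part of $R_1$, and its three pairs to $R_2,R_3,R_4$.

In $SS^t$, the rows from the Hadamard connectors have squared norm $4$, and the three half-differences have squared norm $2$. Each of these rows is orthogonal to all other rows. The three half-sums and the single row have Gram matrix $\operatorname{diag}(6,6,6,8)-J$.

The eigenvalues of $A^tA$ are those of $R^tR\,SS^t$. The following mutually orthogonal subspaces consist of common eigenvectors of the two factors.
\begin{center}\small
\begin{tabular}{lrr}\toprule
subspace&dimension&eigenvalue\\\midrule
positions in $R_2,R_3,R_4$ of the Hadamard connectors&18&$8\cdot4$\\
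positions of the half-differences&3&$8\cdot2$\\
vectors on the positions of the half-sums with sum zero&2&$8\cdot6$\\
vectors on the three pairs of $R_1$ with sum zero on each pair&3&$4\cdot4$\\
vectors on these pairs, constant on each, with total sum zero&2&$12\cdot4$\\\bottomrule
\end{tabular}
\end{center}
The orthogonal complement is spanned by the normalized indicators of the singleton of $R_1$, of the other six positions of $R_1$, and of the positions of the half-sums. In this basis $R^tR\,SS^t$ is
\[
 \begin{pmatrix}7&-\sqrt6&0\\-\sqrt6&6&0\\0&0&8\end{pmatrix}
 \begin{pmatrix}7&0&-\sqrt3\\0&4&0\\-\sqrt3&0&3\end{pmatrix}.
\]
Its characteristic polynomial is $(\lambda-16)(\lambda^2-81\lambda+1296)$, and the roots of the quadratic factor lie in $(21,60)$. Hence \eqref{intro:adm} holds with $\alpha=16$.

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
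The odd orders $n\le83$ other than $3$ are covered by the examples in Section~\ref{sec:main}, by \eqref{eq:single}, by the present section, and, for $n=63,69,71,73,75$, by Proposition~\ref{prop:five}. Propositions~\ref{prop:five} and~\ref{prop:eight} cover all odd $n$ in $[85,2307]$ except $163$ and $171$, and these two appear in Section~\ref{sec:three}. Corollary~\ref{cor:large} covers the larger odd orders. The order $6$ is in \eqref{eq:single}.

Every $n\ne3$ is obtained by repeated doubling from $6$ or from an odd number other than $3$, and so is admissible. Together with \eqref{intro:three}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smin}]
For $n\ne3$, Theorem~\ref{thm:main} gives a sign matrix with $\sigma_{\min}(A)^2\ge4n/9$. For $n=3$, every invertible sign matrix has $\sigma_{\min}(A)=1=\sqrt{n/3}$.
\end{proof}

\section{Verification of the numerical bounds}\label{sec:numbers}
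The decimals in the tables are rounded upward from rational numbers. We record the substitutions that were postponed above.

\smallskip\noindent\emph{The bound $\varphi^*<.69$.}
The right side of \eqref{eq:phistar} increases with $m$, so by \eqref{eq:caseB} we may take $m=p/2+3p_0/4+2$. With $\zeta=4p_0/p-2>0$, this gives
\[
 \varphi^*\le\frac1{16}\Big(3+\frac{21}{1+\zeta}-\frac4\zeta\Big)+\frac1{4p_0-p}+\frac1{2p_0-p}.
\]
The maximum of $21/(1+\zeta)-4/\zeta$ over $\zeta>0$ is $(\sqrt{21}-2)^2<6.67$. Hence $\varphi^*<9.67/16+1/56+1/16<.69$.

\smallskip\noindent\emph{The bounds for eight blocks.}
In \eqref{eq:phi8} we have $\theta\le3,\,13/3,\,15$ in cases (a), (b), (c), and the bound for $\varphi$ increases with $\theta$. Thus
\[
\begin{array}{lll}
\text{(a)}&\varphi\le\frac{60}{184}+\frac{36}{112},&g\le5\cdot\frac{12}{184}+3\cdot\frac{12}{112},\\[5pt]
\text{(b)}&\varphi\le\frac{52}{216}+\frac{52}{144},&g\le3\cdot\frac{12}{216}+2\cdot\frac{16}{192}+3\cdot\frac{12}{144},\\[5pt]
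\text{(c)}&\varphi\le\frac{276}{792}+\frac{180}{432},&g\le5\cdot\frac{60}{792}+3\cdot\frac{60}{432}.
\end{array}
\]
The bounds for $x$ follow on inserting the rounded values of $\varphi$ in \eqref{eq:phi8}.

\smallskip\noindent\emph{The table for three blocks.}
We work out the row $n=55$, where $b=13$, $t=3$ and $\beta=128$. Each part of the block of order $18$ has five positions of weight $2$ and four of weight $4$. The block of order $13$ has thirteen positions of weight $4$. The two values of $\varphi$ are therefore
\[
 2\Big(\frac{5\cdot2}{96}+\frac{4\cdot4}{64}\Big)=\frac{17}{24},\qquad\frac{13\cdot4}{80}=\frac{13}{20}.
\]
By \eqref{eq:y} and \eqref{eq:gx},
\[
 g=\frac{24}{80}+\frac{16}{96}+\frac{12}{80}=\frac{37}{60},\qquad
 x=\frac{2\cdot2\cdot128}{96^2\cdot(7/24)}+\frac{3\cdot128}{80^2\cdot(7/20)}=\frac4{21}+\frac6{35}.
\]
Thus $g+x=137/140$. The other rows are computed in the same way from the numbers of positions given in Lemma~\ref{lem:q}.

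\begin{thebibliography}{99}
\bibitem{Agaian} S. S. Agaian, \emph{Hadamard Matrices and Their Applications}, Lecture Notes in Math. 1168, Springer, Berlin, 1985.
\bibitem{AJM} B. Alexeev, J. Jasper and D. G. Mixon, \emph{Asymptotically optimal approximate Hadamard matrices}, arXiv:2511.14653.
\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Flat Littlewood polynomials exist}, Ann. of Math. 192 (2020), 977--1004.
\bibitem{Brouwer} A. E. Brouwer, \emph{An infinite series of symmetric designs}, Report ZW 202/83, Mathematisch Centrum, Amsterdam, 1983.
\bibitem{BEHO} P. Browne, R. Egan, F. Hegarty and P. \'O Cath\'ain, \emph{A survey of the Hadamard maximal determinant problem}, Electron. J. Combin. 28 (2021); arXiv:2104.06756.
\bibitem{Craigen} R. Craigen, \emph{The craft of weaving matrices}, Congr. Numer. 92 (1993), 9--28.
\bibitem{Dj} D. \v Z. \DJ okovi\'c, \emph{Generalization of Scarpis's theorem on Hadamard matrices}, Linear Multilinear Algebra 65 (2017); arXiv:1601.00635.
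\bibitem{DR} X. Dong and M. Rudelson, \emph{Approximately Hadamard matrices and Riesz bases in random frames}, Int. Math. Res. Not. IMRN (2024), 2044--2065.
\bibitem{Ehlich} H. Ehlich, \emph{Determinantenabsch\"atzungen f\"ur bin\"are Matrizen}, Math. Z. 83 (1964), 123--132.
\bibitem{KT} H. Kharaghani and B. Tayfeh-Rezaie, \emph{A Hadamard matrix of order 428}, J. Combin. Des. 13 (2005), 435--440.
\bibitem{KKS} C. Koukouvinos, S. Kounias and J. Seberry, \emph{Supplementary difference sets and optimal designs}, Discrete Math. 88 (1991), 49--58.
\bibitem{Nagura} J. Nagura, \emph{On the interval containing at least one prime number}, Proc. Japan Acad. 28 (1952), 177--181.
\bibitem{NR} M. G. Neubauer and A. J. Radcliffe, \emph{The maximum determinant of $\pm1$ matrices}, Linear Algebra Appl. 257 (1997), 289--306.
\bibitem{Orrick} W. P. Orrick, \emph{The maximal $\{-1,1\}$-determinant of order 15}, Metrika 62 (2005), 195--219; arXiv:math/0401179.
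\bibitem{St} S. Steinerberger, \emph{A note on approximate Hadamard matrices}, arXiv:2402.13202.
\bibitem{Turyn} R. J. Turyn, \emph{Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings}, J. Combin. Theory Ser. A 16 (1974), 313--333.
\end{thebibliography}
\end{document}
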